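# Almost no alphabet admits a perfect two-error-correcting code

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among perfect Hamming-metric codes correcting more than one error, one case has resisted classification since the 1980s: two errors, over an alphabet whose size $q$ is not a prime power. We prove a divisibility condition on the differences of the roots of the Lloyd polynomial and apply it to this case. We show that at most $O(X^{2/3+\varepsilon})$ alphabet sizes $q\le X$ admit such a code. We exclude every $q$ with two distinct prime factors. Over every alphabet, we classify the parameters of the codes whose size is a power of $q$, which include all systematic codes. Finally, we show that any remaining code would violate Baker's explicit $abc$ inequality.

## 1. Introduction

The Hamming graph $H(n,q)$ has as vertices the words of length $n$ over an alphabet of size $q$. Two words are adjacent if they differ in exactly one position. A set $\mathcal C$ of words is a *perfect $e$-code* if the balls of radius $e$ centred at its elements partition the vertex set. We always assume $|\mathcal C|>1$, so that $n\ge 2e+1$.

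There are two classical necessary conditions. The volume $V$ of a ball divides $q^n$, and the Lloyd polynomial has $e$ distinct integer roots in $[1,n]$ [12, 13].

### Previous results

For prime powers $q$, a perfect code with $e\ge2$ has the parameters of a binary repetition code or a Golay code. This is due to Tietäväinen and to Zinoviev and Leontiev, following van Lint [17, 18]. For all other $q$, Reuvers, Best and Hong excluded $e\ge3$ [14, 4, 10].

This leaves $e=2$. Call a perfect 2-code **exceptional** if $(q,n)\notin\{(2,5),(3,11)\}$. By the prime-power classification, an exceptional code has $q\ge6$. It is conjectured that none exists. The best results, surveyed and extended by Bennett [3] in July 2026, exclude the following non-prime-power alphabets:

- $q=2^\alpha3^\beta$ (Bassalygo, Zinoviev, Leontiev and Feldman [2]);
- some families with two prime factors under congruence conditions, and some small $q$ (van Lint and Reuvers; see [3, 14]);
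- 172 further values $q\le600$ (Cazorla García [5]);
- all $q$ with no prime factor above 13 (Bennett [3]);
- $q=2^\alpha p^\beta$ with $p$ prime, apart from finitely many possible exceptions, all having $\alpha>20$ and $p>10^{10}$ (Bennett [3]).

Bennett also proves that there are only finitely many parameter sets with $q=q_0p^\alpha$ when the prime factors of $q_0$ are bounded. Each of these families of alphabets has density zero.

Proofs of the corresponding nonexistence conjectures for the Johnson and Lee metrics were announced in 2026 [8, 6].

### New results

Our starting point is Krotov's formula for the weight enumerator of a perfect coloring [11, Theorem 4]. We consider it at a word as far as possible from the code. The integrality of the weight distribution at that word gives the following condition.

**Theorem 1.** *Suppose that $H(n,q)$ contains a perfect $e$-code. Let $w_1,\dots,w_e$ be the roots of the Lloyd polynomial, and put $w_0=0$. Then, for each $i=0,1,\dots,e$,*
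$$\prod_{j\ne i}(w_j-w_i)\quad\text{divides}\quad e!\,q^{\,n-e}.$$

The case $i=0$ is the condition $V\mid q^n$. To my knowledge the other cases are new for unrestricted codes. They are analogous to Delsarte's theorem that the weights of a projective linear two-weight code differ by a power of the characteristic [7].

For $e=2$, earlier work used the fact that $w_1$ and $w_2$ are composed of primes dividing $2q$. Theorem 1 shows that $w_2-w_1$ is as well. We draw three consequences.

**Theorem 2.** *Let $\mathcal C\subseteq H(n,q)$ be an exceptional code. Then*

*(a) $q$ has at least three distinct prime factors;*

*(b) $|\mathcal C|$ is not a power of $q$.*

A code is *systematic* if its projection onto some $k$ coordinates is a bijection onto all $q^k$ words. Part (b), with the known results for $e\ge3$, completes the classification for these codes: **over any alphabet, a systematic perfect code correcting at least two errors has the parameters of a binary repetition code or a Golay code.**

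**Theorem 3.** *Let $\mathcal E$ be the set of pairs $(q,n)$ for which an exceptional code exists. For every $\varepsilon>0$,*
$$\#\{(q,n)\in\mathcal E:q\le X\}=O_\varepsilon(X^{2/3+\varepsilon}),\qquad \#\{(q,n)\in\mathcal E:n\le Y\}=O_\varepsilon(Y^{1/8+\varepsilon}).$$
*In particular, for a set of alphabet sizes of density one there is no perfect 2-code of any length.*

Write $\operatorname{rad}(m)$ for the product of the distinct primes dividing $m$, and $\omega(m)$ for their number. Baker's explicit $abc$ conjecture [1] concerns coprime positive integers $A+B=C$ with $N=\operatorname{rad}(ABC)>2$. It asserts that
$$C<\frac65\,N\,\frac{(\log N)^{\omega(N)}}{\omega(N)!}.\tag{$*$}$$

**Theorem 4.** *An exceptional code over $q$ symbols yields coprime positive integers $A+B=C$ such that $N=\operatorname{rad}(ABC)$ divides $2q$, $\omega(N)\ge3$, and*
$$C>0.27\,N^2 .$$
*This triple violates $(*)$. Hence Baker's conjecture implies that there is no exceptional code.*

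By solving the relevant $S$-unit equations, von Känel and Matschke [16] verified $(*)$ for all triples with $N\le10^7$, and for all triples composed of the first sixteen primes. This gives an unconditional consequence.

**Corollary 5.** *There is no exceptional code if $\operatorname{rad}(2q)\le10^7$, or if $q$ has no prime factor above $53$. In particular, there is none with $q\le5\cdot10^6$.*

We do not obtain unconditional nonexistence for every $q$, and we prove nothing new for $e=1$. Theorems 1, 2 and 4 have elementary proofs. Theorem 3 uses one result of Stewart and Yu, stated in Section 5. Only Corollary 5 depends on a machine computation.

## 2. Proof of Theorem 1

Let $J_i$ be the operator on functions on $H(n,q)$ that sums over the $i$th coordinate. The adjacency operator is $T=\sum_i(J_i-I)$. For $0\le w\le n$, put
$$E_w=\sum_{|S|=w}\ \prod_{i\in S}\Bigl(I-\frac{J_i}{q}\Bigr)\prod_{i\notin S}\frac{J_i}{q},\qquad \theta_w=n(q-1)-qw .$$
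The $E_w$ are orthogonal idempotents with sum $I$, and $TE_w=\theta_wE_w$. The definition shows that **$q^nE_w$ is an integer matrix**.

The distance-$j$ matrix $T_j$ is a polynomial of degree $j$ in $T$. Write $T_0+\dots+T_e=\Phi(T)$, where $\deg\Phi=e$. The Lloyd polynomial is $\Phi(n(q-1)-qx)$.

Let $f$ be the indicator function of a perfect $e$-code, and let $W=\{w:E_wf\ne0\}$. Perfection means that $\Phi(T)f$ is the constant function $1$. Hence every nonzero $w\in W$ is a root of the Lloyd polynomial, and $|W|\le e+1$.

The value $(T^jf)(z)$ counts the walks of length $j$ from $z$ to the code. For each $r\le e$ there is a word $z$ at distance exactly $r$ from the code, and it has a unique nearest codeword. For such a word,
$$(T^jf)(z)=0\quad(j<r),\qquad (T^rf)(z)=r!.\tag{1}$$
Therefore $f,Tf,\dots,T^ef$ are linearly independent, and $|W|\ge e+1$. Thus $W=\{w_0,\dots,w_e\}$, which is Lloyd's theorem.

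Now fix $i$. Since $f=\sum_jE_{w_j}f$, we have
$$\prod_{j\ne i}(T-\theta_{w_j}I)\,f=q^e\prod_{j\ne i}(w_j-w_i)\;E_{w_i}f .$$
Evaluate this at a word $z$ at distance $e$ from the code. By (1), the left side equals $e!$. Multiplying by $q^{n-e}$ gives
$$e!\,q^{n-e}=\prod_{j\ne i}(w_j-w_i)\cdot(q^nE_{w_i}f)(z).$$
The last factor is an integer. ∎

**Remark.** After diagonalising the parameter matrix, Krotov's formula expresses the weight enumerator about $z$ as
$$\sum_{w\in W}(E_wf)(z)\,(1-\zeta)^w\bigl(1+(q-1)\zeta\bigr)^{n-w}.$$
The proof computes the coefficients $(E_wf)(z)$ at a farthest word and bounds their denominators.

## 3. The arithmetic of an exceptional code

From now on we consider an exceptional code, so $q\ge6$ and $n\ge5$. Let $a<b$ be its Lloyd roots, and put $D=b-a$. Theorem 1 says that
$$ab,\quad aD,\quad bD\quad\text{all divide }2q^{n-2}.\tag{2}$$

### Basic identities

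From $T^2=n(q-1)I+(q-2)T+2T_2$ we obtain
$$2\Phi(\theta)=\theta^2-(q-4)\theta+2-n(q-1).$$
This polynomial has roots $\theta_a,\theta_b$, and $\Phi(\theta_0)=V$. Its value at $\theta_0$, its discriminant and the sum of its roots give the known identities (compare [3, 14])
$$2V=q^2ab,\qquad q^2(D^2-1)=4(n-2)(q-1),\tag{3}$$
$$4a=qD^2-2D-(q-6),\qquad 4b=qD^2+2D-(q-6).\tag{4}$$
Since $q$ and $q-1$ are coprime, there is a positive integer $\tau$ with
$$D^2=1+\tau(q-1),\qquad n-2=q^2\tau/4.\tag{5}$$
In particular $D^2\ge q$ and $D\ge3$. It follows from (4) that
$$a\ge2q,\qquad a>2D.\tag{6}$$
By (3) and (4), any two of $a,b,D$ determine $(q,n)$.

**Lemma 6.**

1. *If $D$ is odd, then $\tau=4t$ for an integer $t$. If $D$ is even, then $\tau$ is odd and $q\equiv2\pmod4$.*
2. *Every prime dividing $D$ divides both $q$ and $\tau-1$.*
3. *Every odd prime dividing $ab$ divides both $q$ and $\tau+8$. If $D$ is odd, every prime dividing both $ab$ and $q$ divides $t+2$.*

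*Proof.* If $D$ is odd, then $(D^2-1)/4$ is an integer, and by (3) it is divisible by $q-1$. If $D$ is even, reduce (5) modulo 2 and (4) modulo 4. This proves part 1.

A prime dividing $D$ divides $q$: use (2) for odd primes and part 1 for the prime 2. By (5), it then divides $\tau-1$.

An odd prime dividing $ab$ divides $q$ by (2). Equations (4) and (5) give
$$16ab=q\tau\bigl(q\tau(q-1)^2+12q-16\bigr)+4(\tau+8).$$
When $\tau=4t$, this reads $ab=qt\bigl(qt(q-1)^2+3q-4\bigr)+t+2$. Part 3 follows. ∎

### The primitive triple

Put
$$g=\gcd(a,b),\qquad A=a/g,\qquad B=D/g,\qquad C=b/g .$$
Then $A+B=C$, and these three integers are pairwise coprime.

By (4), $g$ divides $q-6$. By Lemma 6(2), every prime factor of $g$ divides $q$. Hence
$$g\mid q-6,\qquad\text{and } g \text{ has no prime factor other than } 2 \text{ or } 3.\tag{7}$$
Since $5\tau+1=D^2-\tau(q-6)$, we can define integers $i\ge0$ and $k\ge1$ by
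$$q-6=ig,\qquad 5\tau+1=kg .$$
Equations (4) and (5) become
$$4A=qgB^2-2B-i,\qquad 4C=qgB^2+2B-i,\qquad gB^2=k+i\tau.\tag{8}$$
Put $h=5B^2-ik$. Multiplying the last equation of (8) by $k$ and by $5$, respectively, gives
$$\tau h=k^2-B^2,\qquad gh=5k-i.\tag{9}$$

**Lemma 7.** *We have $B\ge2$.*

*Proof.* Suppose that $B=1$, so $D=g$.

If $i=0$, then $q=6$, $A=(3D-1)/2$ and $C=(3D+1)/2$. These are consecutive integers greater than 1 and coprime to 3. The odd one contradicts (2).

Now let $i\ge1$. By (9), $\tau(5-ik)=k^2-1$.

If $k=1$, then $i=5$, so $q=5D+6$ and $4C=qD-3$. Thus $q$ and $D$ are odd. By (7), $D$ is a power of 3 and $3\mid q$. It follows that $9\nmid C$, and that 3 is the only common prime factor of $C$ and $q$. Now (2) forces $C\mid6$. But $qD\ge63$ gives $C\ge15$.

If $k\ge2$, then $ik\le4$. Since $D=k+i\tau$, the possibilities are as follows.

| $(i,k)$ | $\tau$ | $D$ | $q$ | Contradiction |
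|---|---|---|---|---|
| $(1,2)$ | 1 | 3 | 9 | Lemma 6(1) |
| $(2,2)$ | 3 | 8 | 22 | $A=43$, contrary to (2) |
| $(1,3)$ | 4 | 7 | 13 | Lemma 6(2) |
| $(1,4)$ | 15 | 19 | 25 | Lemma 6(2) |

This proves the lemma. ∎

## 4. Proof of Theorem 2

**Part (a).** By (6), $C>A>2$. Both numbers divide $2q^{n-2}$, so each has a prime factor dividing $q$. The same is true of $B$, by Lemmas 6(2) and 7. Since $A,B,C$ are pairwise coprime,
$$\omega\bigl(\gcd(q,ABC)\bigr)\ge3.\tag{10}$$
This proves (a). In particular $q\ge30$, $i\ge1$ and $g<q$.

**Part (b).** Suppose that $|\mathcal C|=q^n/V$ is a power of $q$. By (3),
$$g^2AC=ab=2q^j$$
for some integer $j$. By (6), $ab>4q^2$, so $j\ge3$. Write $v_p$ for the $p$-adic valuation.

Let $p$ be a prime factor of $B$. Then $p\mid q$ and $p\nmid AC$, so $p\mid g$. By (7), $p$ is 2 or 3.

Suppose that $3\mid B$. Then $2v_3(g)=j\,v_3(q)\ge3$, so $9\mid g$ and $q\equiv6\pmod9$. Therefore $v_3(q)=1$ and $j$ is even. Thus $AC$ is twice a square and is coprime to 3, which gives $AC\equiv2\pmod3$. But $A\equiv C\not\equiv0\pmod3$ gives $AC\equiv1\pmod3$, a contradiction.

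By Lemma 7, $B$ is therefore an even number and a power of 2. Hence $A$ and $C$ are odd, $D$ is even, and $q=2q_0$ with $q_0$ odd. We have $2v_2(g)=j+1\ge4$, so $j$ is odd and $4\mid g$.

By (8), $i$ is even, so $q_0=3+ig/2\equiv3\pmod4$. Taking odd parts in $g^2AC=2q^j$ gives
$$AC\equiv q_0^{\,j}\equiv3\pmod4.$$
Thus $A\not\equiv C\pmod4$, which forces $B=2$.

Now (8) gives $A=qg-1-i/4$. Since $A$ is odd, $8\mid i$. Equation (9) reads
$$\tau(20-ik)=k^2-4 .$$
The case $k=1$ fails modulo 4. The case $k=2$ requires $i=10$. For $k\ge3$, the left side is negative and the right side is positive. Each case is impossible. ∎

## 5. Proof of Theorem 3

Call a positive integer a *$Q$-number* if all its prime factors divide $Q$. We use three facts.

**(F1)** For fixed $c\ge1$ and $\delta>0$, we have $c^{\omega(Q)}=O(Q^\delta)$. Also, a positive integer $m$ has $O(m^\delta)$ divisors. Both bounds are standard.

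**(F2)** The number of $Q$-numbers up to $Z$ is $O_\delta((QZ)^\delta)$. Indeed, it is at most $Z^\delta\prod_{p\mid Q}(1-p^{-\delta})^{-1}$, and (F1) applies.

**(F3)** (Stewart and Yu [15].) For coprime positive integers $A+B=C$ with $C>2$ and $N=\operatorname{rad}(ABC)$,
$$\log C=O\bigl(N^{1/3}(\log N)^3\bigr),$$
with an absolute implied constant.

By a *solution* we mean an element of $\mathcal E$, together with its numbers $a,b,D$. For $y\in\{a,b,D\}$, let $R_y$ be the product of the primes $p\ge5$ dividing $y$. By (7), these three products are pairwise coprime. Lemma 6 gives
$$R_aR_bR_D\mid q,\qquad R_aR_b\mid\tau+8.\tag{11}$$

### Counting by alphabet size

Let $q\le X$. We may assume $X\ge30$. By (11), one of the pairs
$$(y,z)=(a,b),\quad(a,D),\quad(b,D)$$
has $R_yR_z\le X^{2/3}$. Both $y$ and $z$ are then $Q$-numbers for $Q=6R_yR_z\le6X^{2/3}$.

It suffices to show that each fixed $Q\le 6X^{2/3}$ and each of the three types of pair accounts for $O_\varepsilon(X^\varepsilon)$ solutions. Fix $Q$ and the type, and put $s=\omega(Q)$.

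**Small solutions.** If $D<X^4$, then $y,z\le b\le qD^2\le X^9$. The pair $(y,z)$ determines the solution, so (F2) gives the required bound.

**Large solutions.** Suppose that $D\ge X^4$. We use a gap principle of the kind familiar from $S$-unit equations [9].

We have $b=gC$, $g<X$ and $\operatorname{rad}(ABC)\le2X$. Hence (F3) gives $\log D\le\log b=O(X)$. The large solutions therefore fall into $O(\log X)$ ranges
$$H\le\log D<2H,\qquad H\ge4\log X .$$
Fix one range. In it, $y,z\le qD^2\le e^{5H}$.

Assign to each solution the two integer vectors
$$\left(\left\lfloor\frac{4s\,v_p(y)\log p}{H}\right\rfloor\right)_{p\mid Q},\qquad \left(\left\lfloor\frac{4s\,v_p(z)\log p}{H}\right\rfloor\right)_{p\mid Q}.$$
Each has $s$ nonnegative entries with sum at most $20s$. These vectors divide the solutions into at most $\binom{21s}{s}^2\le2^{42s}$ classes. By (F1), it is enough to prove that each class contains $O((\log X)^2)$ solutions.

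Take two solutions in one class, and mark the data of the second with a prime. Write, in lowest terms,
$$\frac{y}{y'}=\frac{u}{v},\qquad\frac{z}{z'}=\frac{u_1}{v_1}.$$
For each $p\mid Q$ we have $|v_p(y)-v_p(y')|\log p<H/(4s)$, and likewise for $z$. Summing over $p$ gives
$$uv<e^{H/4},\qquad u_1v_1<e^{H/4}.\tag{12}$$

*Type $(a,b)$.* Since $q\ge30$, equation (4) gives $a\ge D^2$. Thus $b/a=1+D/a$ and $b'/a'$ both lie in $(1,1+e^{-H}]$. Their quotient differs from 1 by less than $e^{-H}$. This quotient is $u_1v/(v_1u)$, whose denominator is less than $e^{H/2}$. It therefore equals 1.

So all solutions in the class have the same primitive triple $(A,B,C)$. By (7), there are $O((\log X)^2)$ choices for $g$, as required.

*Types $(a,D)$ and $(b,D)$.* Here
$$4y=qD^2+2\sigma D-(q-6),$$
where the sign $\sigma=\pm1$ depends only on the type. Put $G=\gcd(D,D')$. Then $D=Gu_1$, $D'=Gv_1$ and $G>e^{3H/4}$. The equality $vy=uy'$ becomes
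$$G^2\,(vqu_1^2-uq'v_1^2)+G\cdot2\sigma(vu_1-uv_1)-\bigl(v(q-6)-u(q'-6)\bigr)=0 .$$
By (12) and $30\le X\le e^{H/4}$, both the constant term and the coefficient of $G$ have absolute value less than $2e^{H/2}<G$.

Reduction modulo $G$ shows that the constant term vanishes. Dividing by $G$ and reducing again shows that the coefficient of $G$ vanishes. Hence the coefficient of $G^2$ vanishes too. These three equations give
$$\frac{q-6}{q'-6}=\frac uv=\frac{u_1}{v_1}=\frac{q'}{q}.$$
Thus $q(q-6)=q'(q'-6)$, so $q=q'$ and $D=D'$. The class contains only one solution.

This proves the first estimate.

### Counting by length

Let $n\le Y$, and put $R=\min(R_a,R_b,R_D)$. By (11), $R^3\le q$ and $R^2\le\tau+8\le9\tau$. By (5),
$$Y>q^2\tau/4\ge R^8/36 .$$
One of $a,b,D$ is a $6R$-number, and all three are at most $Y$. Summing (F2) over $R\le(36Y)^{1/8}$ gives $O_\varepsilon(Y^{1/8+\varepsilon})$ possibilities for that number.

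Any one of $a,b,D$ determines the solution up to $O_\varepsilon(Y^\varepsilon)$ choices. This follows from the divisor bound and the factorisations
$$D^2-1=\tau(q-1),$$
$$4(a-1)=(D-1)\bigl(q(D+1)-2\bigr),\qquad 4(b-1)=(D+1)\bigl(q(D-1)+2\bigr).$$
Since $\varepsilon$ is arbitrary, the second estimate follows. ∎

## 6. Proof of Theorem 4

Use the primitive triple of Section 3, and put $N=\operatorname{rad}(ABC)$. By (2) and (10), $N\mid2q$ and $\omega(N)\ge3$.

Let $P=\operatorname{rad}(AC)$. Let $\kappa=1$ if $q$ is even and $\kappa=2$ if $q$ is odd. Then
$$N\le\kappa q,\qquad N\le PB=\frac{PD}{g},\qquad C>\frac{q(D^2-1)}{4g}=\frac{q(q-1)\tau}{4g}.$$
Suppose that $C\le0.27N^2$, and put $\gamma=1.08\,q/(q-1)$. The two upper bounds on $N$, together with $D^2\ge q$, give
$$\tau<\gamma\kappa^2g,\qquad qg<\gamma P^2.\tag{13}$$
Since $q\ge30$, we have $\gamma<1.12$. If $q$ is odd, then (10) gives $q\ge105$, so $\gamma<1.1$.

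**Case 1: $D$ is odd and $q$ is even.** By Lemma 6, $\tau=4t$ and $P\le t+2\le3t$. The first inequality in (13) gives $q>g>3.5t$. Hence $qg>12t^2>\gamma P^2$, contradicting the second.

**Case 2: $D$ and $q$ are odd.** Now $\tau=4t$, $P\le2(t+2)$, and $g$ is a power of 3. By (13),
$$t<1.1g,\qquad q<\frac{4.4\,(1.1g+2)^2}{g}.$$
For $g=1,3,9$ this gives $q<70$, which is impossible. Thus $g\ge27$ and $q<6.1g$. Since $i=(q-6)/g$ is odd, $i\le5$. Also $k=(20t+1)/g\le22$.

By (9), $gh=5k-i\ge0$. If $h=0$, then (9) gives $k=B$ and $i=5B\ge10$, a contradiction. Therefore $5k-i$ is a positive multiple of $g$ and is less than 110. Hence $g$ is 27 or 81.

Now use $kg\equiv1\pmod{20}$. If $g=27$, then $k=3$, and $5k-i<g$. If $g=81$, then $k$ is 1 or 21, and $5k-i=81$ forces $i=24$. Both are impossible.

**Case 3: $D$ is even.** By Lemma 6, $q\equiv2\pmod4$, $\tau$ is odd, and $P\le2(\tau+8)$.

If $\tau=1$, then $q=D^2\equiv0\pmod4$, which is impossible. If $\tau=3$, Lemma 6 shows that $ABC$ has no prime factors other than 2 and 11, contrary to (10). Thus $\tau\ge5$.

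By (13), $g>\tau/1.12>4$, and so $k=(5\tau+1)/g<6$. The first equation of (8) shows that $i$ is even. Since $gB^2=DB$ is even, the last equation shows that $k$ is even. Hence $k\in\{2,4\}$.

If $h>0$, then $5\le\tau h=k^2-B^2$. Since $B\ge2$, this forces $k=4$ and $\tau h\in\{12,7\}$. As $\tau$ is odd and at least 5, we get $\tau=7$ and $B=3$. Then $g=9$ and $D=27$, which is not even.

If $h\le0$, then (9) gives $i\ge5k$, so $q\ge5kg+6=25\tau+11$. Therefore
$$\frac{qg}{P^2}\ge\frac1{16}\cdot\frac{25\tau+11}{\tau+8}\cdot\frac{5\tau+1}{\tau+8}\ge\frac{17}{13}.$$
The last step holds because both fractions increase with $\tau$, and $\tau\ge5$. This contradicts (13).

We conclude that $C>0.27N^2$.

It remains to compare this with $(*)$. Put $r=\omega(N)\ge3$. The maximum of $L^re^{-L}/r!$ over $L>0$ is $r^re^{-r}/r!$, and this decreases with $r$. Taking $L=\log N$ gives
$$\frac65N\frac{(\log N)^r}{r!}\le\frac65\cdot\frac{27e^{-3}}{6}\,N^2<0.269\,N^2<C .$$
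Thus $(*)$ fails. ∎

Corollary 5 follows because $N$ divides $\operatorname{rad}(2q)$ and the sixteenth prime is 53.
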